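\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hull}{\mathcal H_\Lambda}
\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Unique ergodicity beyond linear repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the repetitivity function of a Delone set may grow before its hull can carry two invariant measures. In a group of polynomial growth of degree $q$, a repetitivity function $\varrho$ with $\varrho(r)/r$ non-decreasing forces unique ergodicity whenever $\int^\infty (r/\varrho(r))^q\log\log r\,\frac{dr}{r}=\infty$. In $\RR^q$, in the Heisenberg group, and in every group with a self-similar lattice, there is a counterexample for each such $\varrho$ for which the integral converges. This closes a gap left by Lagarias and Pleasants. For amenable unimodular groups we weaken the tempered repetitivity of Beckus, Hartnick and Pogorzelski to the divergence of a series. We also show that linear repetitivity does not imply unique ergodicity over the lamplighter group.
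\end{abstract}

\maketitle

\section{Introduction}

A basic measure of order for a Delone set is its \emph{repetitivity function}: a radius $\varrho(r)$ such that every ball of radius $\varrho(r)$ contains a copy of every pattern of radius $r$. The existence of such a function makes the hull of the set minimal, and sufficiently slow growth makes the hull uniquely ergodic. Lagarias and Pleasants \cite{LP} proved unique ergodicity in $\RR^q$ for $\varrho(r)=O(r)$; see \cite{Dur} for subshifts and \cite{FR} for sets of infinite local complexity. They also constructed a Delone set with
\[
\varrho(r)=O\big(r(\log r)^{2/q}(\log\log\log r)^{4/q}\big)
\]
whose hull is not uniquely ergodic. Their results leave open what happens between these two rates.

Beckus, Hartnick and Pogorzelski \cite{BHP} carried the positive result over to locally compact second countable (lcsc) groups. They showed that almost linear repetitivity implies unique ergodicity for metrics of exact polynomial growth \cite[Theorem~1.2]{BHP}. They deduced this from a theorem on amenable unimodular groups, in which linear repetitivity is replaced by \emph{tempered repetitivity} \cite[Theorem~1.3]{BHP}. In this article we weaken the hypotheses of both theorems and locate the exact threshold.

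Throughout, $G$ is a non-compact lcsc group with left Haar measure $m_G$. A metric on $G$ is \emph{adapted} if it is left-invariant, proper and locally bounded. We write $B(g,r)=gB_r=\{x: d(g,x)<r\}$ and assume that balls are Borel sets.

\begin{definition*}
An adapted metric $d$ has \emph{strict polynomial growth of degree $q>0$} if there are $C,s_0\geq1$ such that $C^{-1}r^q\le m_G(B_r)\le Cr^q$ for all $r\ge s_0$.
\end{definition*}

Exact polynomial growth asks in addition that $m_G(B_r)/r^q$ converge. On a compactly generated group of polynomial growth, every adapted metric quasi-isometric to a word metric has strict polynomial growth, by \cite[Theorem~1.1]{Bre}.

\begin{theorem}[Unique ergodicity from an integral test]\label{thm:test}
Let $(G,d)$ have strict polynomial growth of degree $q$. Let $\Lambda$ be a weighted Delone set in $G$ with a repetitivity function $\varrho$ such that $\varrho(r)/r$ is non-decreasing. If
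\begin{equation}\label{eq:test}
\int_3^\infty\Big(\frac{r}{\varrho(r)}\Big)^{q}\,\log\log r\;\frac{dr}{r}=\infty,
\end{equation}
then the hull of $\Lambda$ is minimal and uniquely ergodic.
\end{theorem}

Here $\varrho$ need not be the smallest repetitivity function of $\Lambda$. To state the converse, suppose that $d$ is continuous and adapted. We call a uniform lattice $\Gamma<G$ \emph{self-similar} if $D(\Gamma)\subseteq\Gamma$ for some automorphism $D$ of $G$ which multiplies all distances by a factor $\lambda>1$. Then $d$ has strict polynomial growth. Examples are $\ZZ^q<\RR^q$, the integer Heisenberg group, and the lattices of all dilation data in the sense of \cite{BHPsub}.

\begin{theorem}[Sharpness of the integral test]\label{thm:sharp}
Suppose that $(G,d)$ contains a self-similar lattice and has growth degree $q$. Let $\varrho:[1,\infty)\to[1,\infty)$ be such that $\varrho(r)/r$ is non-decreasing and the integral in \eqref{eq:test} is finite. Then there is a Delone set in $G$ whose hull is not uniquely ergodic and which has a repetitivity function equal to $\varrho(r)$ for all large $r$.
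\end{theorem}

In these groups, for instance, the bound
\[
\varrho(r)=O\big(r(\log r)^{1/q}(\log\log r)^{a/q}\big)
\]
forces unique ergodicity if and only if $a\le 2$. To our knowledge both theorems are new already on the real line.

For general amenable groups we use van Hove sequences in place of balls, and patterns need only recur up to an error $\delta$. These notions are recalled in Section~\ref{sec:prelim}.

\begin{definition*}
A weighted Delone set $\Lambda$ is \emph{divergently repetitive} if for every $\delta>0$ there are a van Hove sequence $(F_k)$, relatively compact open sets $E_k$ and a constant $C_0\ge1$ such that
\begin{enumerate}
\item[(D1)] every $F_k$-pattern of $\Lambda$ $\delta$-occurs in every left translate of $E_k$;
\item[(D2)] $m_G(F_{k+1})\ge2m_G(F_k)$ and $m_G(F_jE_k^{-1})\le C_0\big(m_G(F_j)+m_G(E_k)\big)$ for all $j>k$;
\item[(D3)] $\sum_k m_G(F_k)/m_G(E_k)=\infty$.
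\end{enumerate}
\end{definition*}

\begin{theorem}[Unique ergodicity from divergent repetitivity]\label{thm:div}
In an amenable unimodular lcsc group, every divergently repetitive weighted Delone set has a minimal and uniquely ergodic hull.
\end{theorem}

Given a strong F\o lner exhaustion sequence $(T_m)$, let $\mathcal R(\delta,m)$ be the repetitivity index of \cite{BHP}. This is the least $n$ such that every $\mathring T_m^{-1}$-pattern $\delta$-occurs in every left translate of $\mathring T_n^{-1}$.

\begin{corollary}\label{cor:div}
Each of the following conditions implies that the weighted Delone set $\Lambda$ is divergently repetitive.
\begin{enumerate}[(a)]
\item $G$ is amenable and unimodular, and $\limsup_{m} m_G(T_m)/m_G(T_{\mathcal R(\delta,m)})>0$ for all $\delta\in(0,1)$.
\item $(G,d)$ has strict polynomial growth of degree $q$, and $\Lambda$ has an almost repetitivity function $\varrho(\delta,r)$, non-decreasing in $r$, with $\int_1^\infty(r/\varrho(\delta,r))^q\,\frac{dr}r=\infty$ for all $\delta\in(0,1)$.
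\end{enumerate}
\end{corollary}

Almost tempered repetitivity is condition (a) with the infimum in place of the upper limit. Thus Theorem~\ref{thm:div} contains \cite[Theorems~1.1--1.3]{BHP}. One may ask whether linear repetitivity itself suffices in all amenable groups. It does not.

\begin{theorem}[Failure in exponential growth]\label{thm:lamp}
The lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$ has a coloring by two colors which is linearly repetitive with respect to a word metric and whose hull is not uniquely ergodic.
\end{theorem}

We now describe the ideas behind the proofs and their origins. Unlike \cite{BHP}, we do not pass through a sub-additive convergence theorem, and we make no claim to extend that result.

\begin{itemize}
\item If there are two ergodic measures, then a region typical for one of them must contain, at every scale, patches typical for the other. A covering argument shows that the volume fractions taken up by these patches are summable. This yields Theorem~\ref{thm:div}. The greedy selection we use goes back to Vitali and to Ornstein and Weiss \cite{OW}. Condition (D2) is modeled on Shulman's condition \cite{Lin}, and the argument is akin to the use of ubiquity in Diophantine approximation \cite{BDV}.
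\item The factor $\log\log r$ requires a further idea. An atypical patch creates new patterns at larger scales, and these must recur as well. Lemma~\ref{lem:key} turns this feedback into an inequality between the volume of the atypical patches and certain covering numbers of the set of patterns.
\item The counterexamples follow the principle, due to Oxtoby \cite{Oxt}, of altering a summable proportion of sites at successive scales; see \cite{CCG} for versions over residually finite groups. The work lies in controlling the repetitivity function.
\end{itemize}

Some earlier criteria rely on data other than the repetitivity function, and our theorems do not subsume them. Dense repetitivity \cite{LP} involves the number of patterns. Boshernitzan's criterion \cite{Bos} involves measures of cylinders; for subshifts over $\ZZ$ and intervals $T_m$ it already gives unique ergodicity under condition (a). Divergence criteria are also known for Bratteli diagrams of finite rank \cite{BKMS} and for translation surfaces \cite{Tre}.

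As an application, the conclusion of \cite[Corollary~1.5]{BHP} on Banach densities holds under the weaker hypotheses.

\begin{corollary}\label{cor:density}
Let $\Lambda$ be as in Theorem~\ref{thm:test} or~\ref{thm:div}, and let $(T_m)$ be a strong F\o lner sequence. Then $\delta_\Pi(T_m^{-1})/m_G(T_m)$ converges to a constant, uniformly for $\Pi$ in the hull of $\Lambda$.
\end{corollary}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:abstract} proves two covering theorems for bounded functions on $G$, from which Section~\ref{sec:UE} derives Theorems~\ref{thm:test} and~\ref{thm:div} and Corollary~\ref{cor:div}. The examples for Theorems~\ref{thm:sharp} and~\ref{thm:lamp} are built in Section~\ref{sec:symbolic}, and Section~\ref{sec:appl} treats Corollary~\ref{cor:density}.

\section{Preliminaries on hulls and repetitivity}\label{sec:prelim}

\subsection{Weighted Delone sets and their hulls}
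We use the framework of \cite[Section~2]{BHP}. A \emph{weighted Delone set} $\Lambda=(P,\alpha)$ consists of a uniformly discrete and relatively dense set $P\subseteq G$ and a weight $\alpha:P\to[\sigma^{-1},\sigma]$. It is identified with the measure $\delta_\Lambda=\sum_{x\in P}\alpha(x)\delta_x$. For fixed Delone parameters and fixed $\sigma$, these measures form a compact metrizable space in the weak-$*$ topology, on which $G$ acts continuously by left translation. The \emph{hull} $\Hull$ is the orbit closure of $\Lambda$. We put
\[
\Lambda^g:=g^{-1}.\Lambda,\qquad \varphi_f(g):=f(\Lambda^g)\quad(f\in C(\Hull)),\qquad \av{\varphi}{S}:=\frac1{m_G(S)}\int_S\varphi\,dm_G .
\]
Call $f\in C(\Hull)$ \emph{local} if $f(\Pi)$ depends only on the restriction of $\delta_\Pi$ to a fixed compact set. All invariant measures below are probability measures. If $G$ is amenable and $\Hull$ is not uniquely ergodic, then $\Hull$ carries two distinct ergodic measures.

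\begin{lemma}\label{lem:measures}
\begin{enumerate}[(a)]
\item For distinct ergodic measures $\mu,\nu$ on $\Hull$ and $\eps>0$ there is a local function $f:\Hull\to[0,1]$ with $\mu(f)<\eps$ and $\nu(f)>1-\eps$.
\item Let $\mu$ be invariant, $f\in C(\Hull)$ and $\mu(f)<t$. Then every relatively compact Borel set $S$ of positive measure has a translate with $\av{\varphi_f}{gS}<t$. The same holds with both inequalities reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measures are mutually singular, so regularity and Urysohn's lemma give a continuous $f$ with these properties. Local functions are dense by the Stone--Weierstrass theorem, and truncation to $[0,1]$ preserves locality.

(b) The function $\Pi\mapsto m_G(S)^{-1}\int_Sf(b^{-1}.\Pi)\,dm_G(b)$ is continuous and has integral $\mu(f)$. It is therefore smaller than $t$ at some point $\Lambda^g$ of the dense orbit.
\end{proof}

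\subsection{Repetitivity and minimality}
Fix a continuous adapted metric $d_0$ on $G$. For $\delta>0$, two weighted Delone sets are \emph{$\delta$-close on $S$} if every point of either set which lies in $S$ is at $d_0$-distance less than $\delta$ from a point of the other set whose weight differs by less than $\delta$. They are \emph{$0$-close on $S$} if their restrictions to $S$ agree.

We say that \emph{every $S$-pattern $\delta$-occurs in every left translate of $E$}, and write $S\prec_\delta E$, if
\[
\text{for all $g,y\in G$ there is $g'\in G$ such that $g'S\subseteq yE$ and $\Lambda^g,\Lambda^{g'}$ are $\delta$-close on $S$.}
\]
For small $\delta$, the $\delta$-similarity of patches used in \cite{BHP} implies $\delta$-closeness, because a ball of radius $\delta$ contains at most one point and all weights exceed $\delta$. Hence our hypotheses hold whenever they hold in the sense of \cite{BHP}.

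A \emph{repetitivity function} is a function $\varrho(r)\ge r$ with $B_r\prec_0B_{\varrho(r)}$ for all $r\ge1$. An \emph{almost repetitivity function} is a function $\varrho(\delta,r)\geq r$ with $B_r\prec_\delta B_{\varrho(\delta,r)}$ for all $\delta\in(0,1)$ and $r\ge 1$. Note that $S\prec_\delta E$ implies $S'\prec_\delta E$ whenever $S$ contains a left translate of $S'$.

\begin{lemma}\label{lem:close}
\begin{enumerate}[(a)]
\item For $f\in C(\Hull)$ and $\eta>0$ there are $\delta>0$ and a compact set $K\ni e$ with the following property. If $\Lambda^g$ and $\Lambda^{g'}$ are $\delta$-close on $S$, then $|\varphi_f(gb)-\varphi_f(g'b)|<\eta$ whenever $bK\subseteq S$.
\item If for all $\delta>0$ and all compact $K$ there is a relatively compact $E$ with $K\prec_\delta E$, then $\Hull$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Pi_n,\Pi_n'\in\Hull$ are $1/n$-close on the closed $d_0$-ball of radius $n$ about $e$. By uniform discreteness, $\delta_{\Pi_n}(\psi)-\delta_{\Pi'_n}(\psi)\to0$ for all $\psi\in C_c(G)$. By compactness, $f(\Pi_n)-f(\Pi_n')\to0$. So there are $\delta$ and $K$ such that $\delta$-closeness on $K$ forces the values of $f$ to differ by less than $\eta$. Apply this to $\Lambda^{gb}$ and $\Lambda^{g'b}$.

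(b) This is standard, cf.\ \cite{FR,BHP}. Apply (a) to the distance $f$ from $\Lambda$ in a metric on $\Hull$, and choose $E$ with $K\prec_\delta E$. Let $\Pi=\lim\Lambda^{y_n}$. There are $g_n\in E$ with $f(\Lambda^{y_ng_n})<\eta$, and a limit point $g$ of $(g_n)$ satisfies $f(g^{-1}.\Pi)\le\eta$. As $\eta$ is arbitrary, $\Lambda$ lies in the orbit closure of $\Pi$.
\end{proof}

\subsection{Van Hove sequences}
Let $G$ be unimodular. In this article a \emph{van Hove sequence} is a sequence of non-empty, relatively compact open sets $F_k$ such that
\[
m_G(\{g\in F_k: gK\subseteq F_k\})/m_G(F_k)\longrightarrow1\qquad\text{for every compact }K\subseteq G.
\]
Then $m_G(F_ks\,\triangle\,F_k)/m_G(F_k)\to0$ locally uniformly in $s\in G$, so $G$ is amenable.

Compact sets $T_m$ of positive measure form a \emph{strong F\o lner sequence} if $m_G(\partial_KT_m)/m_G(T_m)\to0$ for all compact $K$. Here $\partial_KT$ is the set of all $g$ such that $Kg$ meets both $T$ and $G\setminus T$. In this case $m_G(\mathring T_m)/m_G(T_m)\to1$, and the sets $\mathring T_m^{-1}$ with $m$ large form a van Hove sequence. For an \emph{exhaustion} sequence one also requires $e\in T_m\subseteq\mathring T_{m+1}$ and $\bigcup_m T_m=G$.

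\begin{lemma}\label{lem:balls}
Let $(G,d)$ have strict polynomial growth and let $L\ge2$. Then $G$ is unimodular and has a van Hove sequence with $B_{L^k/2}\subseteq F_k\subseteq B_{L^k}$ for all large $k$.
\end{lemma}

\begin{proof}
For $g\in G$ the numbers $m_G(B_{s_0}g^n)\le m_G(B_{s_0+|n|d(e,g)})$ grow at most polynomially in $|n|$. Hence the modular function is trivial.

For large $k$ the interval $[L^k/2,L^k]$ contains at least $L^k/(5k)$ disjoint intervals of length $2k$. One of them, say $[u_k,u_k+2k]$, satisfies $m_G(B_{u_k+2k}\setminus B_{u_k})\le5kL^{-k}m_G(B_{L^k})$. Let $F_k$ be the interior of $B_{u_k+2k}$. A given compact set $K\ni e$ has an open neighborhood inside $B_{2k}$ once $k$ is large, and then $B_{u_k}K\subseteq F_k$. Since $m_G(B_{L^k})/m_G(B_{u_k})$ is bounded, the lemma follows.
\end{proof}

\section{Two abstract covering theorems}\label{sec:abstract}

\subsection{Statement of the theorems}
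In this section $\varphi:G\to[0,1]$ is a Borel function.

\begin{theorem}[Covering theorem, amenable case]\label{thm:cover1}
Let $G$ be unimodular, let $(F_k)$ be a van Hove sequence, and let $E_k$ be relatively compact open sets satisfying (D2). Call a translate $gF_k$ \emph{heavy} if $\av{\varphi}{gF_k}\ge3/4$. Assume that, for every $k$,
\begin{itemize}
\item every left translate of $E_k$ contains a heavy translate of $F_k$;
\item some translate of $F_k$ satisfies $\av{\varphi}{gF_k}\le1/(32C_0)$.
\end{itemize}
Then $\sum_km_G(F_k)/m_G(E_k)\le2$.
\end{theorem}

For the second theorem put $r_k:=2^k$. Write $g\sim_kg'$ if $\varphi(gb)=\varphi(g'b)$ for all $b\in B_{r_k}$.

\begin{theorem}[Covering theorem, polynomial case]\label{thm:cover2}
Let $(G,d)$ have strict polynomial growth of degree $q$. There is $\eps=\eps(G,d)\in(0,1/2)$ with the following property. Let $(h_k)_{k\ge k_0}$ be a non-decreasing sequence in $[1,\infty)$, and assume that
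\begin{itemize}
\item for $k\geq k_0$, every ball of radius $h_kr_k$ meets every $\sim_k$-class;
\item for every $r\ge s_0$ there are balls $B,B'$ of radius $r$ with $\av{\varphi}{B}<\eps$ and $\av{\varphi}{B'}>1-\eps$.
\end{itemize}
Then $\sum_kh_k^{-q}\log k<\infty$.
\end{theorem}

\subsection{Greedy selection and the proof in the amenable case}

\begin{proof}[Proof of Theorem~\ref{thm:cover1}]
Put $\theta_k:=m_G(F_k)/m_G(E_k)$. Fix $n$ and a compact set $K$ containing $E_1,\dots,E_n$. For $N$ large, choose a translate $W$ of $F_N$ with $\av{\varphi}{W}\le1/(32C_0)$. By the van Hove property, $\Omega:=\{y\in W:yK\subseteq W\}$ satisfies $m_G(W)\le2m_G(\Omega)$.

For $k=n,n-1,\dots,1$ in turn, select heavy translates $zF_k\subseteq W$ one at a time, subject to the rule that at most half the measure of $zF_k$ is covered by previously selected sets. Continue at level $k$ for as long as possible. This takes finitely many steps, as $m_G(W)<\infty$. Let $Z_k$ be the set of elements $z$ selected at level $k$, and put $a_k:=\#Z_k\,m_G(F_k)/m_G(\Omega)$. The integral of $\varphi$ over the newly covered part of $zF_k$ is at least $m_G(F_k)/4$. These parts are disjoint, so
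\begin{equation}\label{eq:mass1}
\sum_{k\le n}a_k\le\frac{4}{m_G(\Omega)}\int_W\varphi\,dm_G\le\frac1{4C_0}.
\end{equation}

Let $k\le n$ and $y\in\Omega$. The set $yE_k\subseteq W$ contains a heavy translate of $F_k$. More than half of that translate is covered by selected sets of levels $j\ge k$. Hence
\[
\frac12\le\sum_{z\in Z_k}\frac{m_G(yE_k\cap zF_k)}{m_G(F_k)}+\sum_{k<j\le n}\#\{z\in Z_j:y\in zF_jE_k^{-1}\}.
\]
By unimodularity, $\int_Gm_G(yE_k\cap zF_k)\,dm_G(y)=m_G(E_k)m_G(F_k)$. Averaging over $y\in\Omega$ and using (D2) and \eqref{eq:mass1}, we obtain
\[
\frac12\le\frac{a_k}{\theta_k}+C_0\sum_{k<j\le n}a_j\Big(1+\frac{2^{k-j}}{\theta_k}\Big)\le\frac14+\frac{C_0}{\theta_k}\sum_{k\le j\le n}2^{k-j}a_j .
\]
Thus $\theta_k\le4C_0\sum_{k\le j\le n}2^{k-j}a_j$. Summation gives $\sum_{k\le n}\theta_k\le8C_0\sum_ja_j\le2$.
\end{proof}

\subsection{Covering numbers of patterns}
We now assume the hypotheses of Theorem~\ref{thm:cover2}; the value of $\eps$ is fixed in the proof of Lemma~\ref{lem:key}. Until the end of this section, $c$ and $C$ denote positive constants which depend only on $(G,d)$ and may change from line to line. We increase $k_0$ so that $r_{k_0}\ge16s_0$.

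A set is \emph{$s$-separated} if distinct points of it are at distance at least $s$. For $r\ge s\ge2s_0$, comparing volumes shows that an $s$-separated subset of a ball of radius $r$ has at most $C(r/s)^q$ points. The balls of radius $s$ about a maximal $s$-separated subset of a set cover that set.

Put $\varphi^+:=\varphi$ and $\varphi^-:=1-\varphi$, and let
\[
H_k^\pm:=\{g\in G:\av{\varphi^\pm}{B(g,r_k)}\ge1/2\}.
\]
Both sets are non-empty unions of $\sim_k$-classes, and $H_k^+\cup H_k^-=G$. Define the \emph{covering number} $N_k^\pm$ as the least number of balls of radius $r_k/8$ whose union meets every $\sim_k$-class contained in $H_k^\pm$. A single ball of radius $h_kr_k$ meets all classes, so
\begin{equation}\label{eq:N}
1\le N_k^\pm\le Ch_k^q .
\end{equation}

Fix a top scale $J\ge k_0$ and put $R:=J^{2/q}r_J$. For each sign choose $o^\pm\in G$ with $\av{\varphi^\pm}{B(o^\pm,4R)}<\eps$. For $j=J,J-1,\dots,k_0$ in turn, choose a maximal set $Z_j^\pm\subseteq H_j^\pm\cap B(o^\pm,3R)$ such that the balls $B(z,r_j)$, $z\in Z_j^\pm$, are disjoint from each other and from the balls already chosen for the same sign. By maximality,
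\begin{equation}\label{eq:vitali}
\text{every $g\in H_i^\pm\cap B(o^\pm,3R)$ satisfies $d(g,z)<2r_j$ for some $j\ge i$ and $z\in Z_j^\pm$.}
\end{equation}
Here and below all scales lie between $k_0$ and $J$. Set
\[
a_j^\pm:=\#Z_j^\pm\cdot(r_j/R)^q,\qquad b_k^\pm:=\sum_{j\ge k}2^{-q(j-k)}a_j^\pm .
\]
The chosen balls are disjoint subsets of $B(o^\pm,4R)$, and $\varphi^\pm$ has mean at least $1/2$ on each of them. Therefore
\begin{equation}\label{eq:mass2}
\sum_ja_j^\pm\le C\eps,\qquad\sum_kb_k^\pm\le C\eps .
\end{equation}

The next lemma is the main step. It shows that the chosen balls can have small volume over a range of scales only if the covering numbers grow over that range.

\begin{lemma}[Volume versus covering numbers]\label{lem:key}
If $\eps=\eps(G,d)$ is small enough, the following holds. Let $\ell\ge3$ and $k$ be integers with $k_0+2\ell\le k\le J$, and let $\max\{h_k,4^\ell\}\le h\le J^{2/q}$. Put $I:=\{k-t:\ell\le t<2\ell\}$. Then
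\[
\sum_{k-2\ell<j\le k}b_j^\pm\ \ge\ c\,h^{-q}\min\Big\{2^{q\ell},\ \Big(\sum_{i\in I}\sqrt{N_i^\pm/N_k^\mp}\Big)^2\Big\}.
\]
\end{lemma}

\begin{proof}
By symmetry we treat the upper sign, which we omit from $o$, $Z_j$, $a_j$ and $b_j$. Let $\beta$ denote the left-hand side. For $i\in I$ we have $8r_i\le r_k\le hr_i\le R$.

\smallskip
\emph{Step 1: Removing the large scales.} Call $g\in B(o,2R)$ \emph{clean} if $d(g,z)\ge3r_j$ for all $j\ge k$ and $z\in Z_j$. By \eqref{eq:vitali}, a clean point is not in $H_k^+$, so it is in $H_k^-$. Let
\[
Y:=B(o,R)\setminus\bigcup_{j\ge k}\bigcup_{z\in Z_j}B(z,3r_j+hr_{k-\ell}).
\]
For $y\in Y$ and $i\in I$, all points of $B(y,hr_i)$ are clean. By \eqref{eq:mass2},
\[
\frac{m_G(B(o,R)\setminus Y)}{m_G(B_R)}\le C\sum_{j\ge k}a_j\Big(1+\frac{h^qr_{k-\ell}^q}{r_j^q}\Big)\le C_1\eps+Ch^q2^{-q\ell}b_k
\]
with $C_1=C_1(G,d)$. We fix $\eps<\min\{1/2,1/(4C_1)\}$. If $m_G(Y)<m_G(B_R)/2$, then $\beta\ge b_k\ge ch^{-q}2^{q\ell}$ and we are done. From now on assume $m_G(Y)\ge m_G(B_R)/2$.

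\smallskip
\emph{Step 2: Sorting clean points into types.} Let $B(x_\tau,r_k/8)$, $1\le\tau\le N_k^-$, be balls as in the definition of $N_k^-$. Let $P$ be a maximal $(r_k/8)$-separated set of clean points. For each $p\in P$ choose an index $\tau$, the \emph{type} of $p$, and a point $p'\in B(x_\tau,r_k/8)$ with $p'\sim_kp$. Left multiplication by $pp'^{-1}$ maps $B(p',r_k)$ isometrically onto $B(p,r_k)$ and preserves the values of $\varphi$. In particular,
\begin{equation}\label{eq:transport}
pp'^{-1}g\sim_ig\qquad\text{for all }g\in B(p',r_k/2)\text{ and }i\in I .
\end{equation}
Let $P_\tau$ be the set of points of type $\tau$. For $i\in I$ let $A_{\tau,i}$ be a maximal $(r_i/8)$-separated subset of $H_i^+\cap B(x_\tau,r_k/4)$. Define the frequency and the weight of the type $\tau$ by
\[
f_\tau:=\#P_\tau/R^q,\qquad w_\tau:=\max_{i\in I}\ \#A_{\tau,i}\cdot r_i^q .
\]

\smallskip
\emph{Step 3: An upper bound.} We claim that
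\begin{equation}\label{eq:upper}
\sum_\tau f_\tau w_\tau\le C\beta .
\end{equation}
Let $V$ be the union of the balls $B(z,3r_j)$ with $k-2\ell<j<k$ and $z\in Z_j$. Since $a_j\le b_j$, we have $m_G(V)\le C\beta R^q$.

Let $p\in P_\tau$, $i\in I$ and $g\in A_{\tau,i}$. Then $d(g,p')<r_k/2$, so by \eqref{eq:transport} the point $\tilde g:=pp'^{-1}g$ lies in $H_i^+\cap B(p,r_k/2)$, and hence in $B(o,3R)$. By \eqref{eq:vitali}, $d(\tilde g,z)<2r_j$ for some $j\ge i$ and $z\in Z_j$. As $p$ is clean, $j<k$. It follows that $B(\tilde g,r_i/16)\subseteq V\cap B(p,r_k)$. For fixed $p$ and $i$ these balls are disjoint, so
\[
m_G(V\cap B(p,r_k))\ge cw_\tau .
\]
No point lies in more than $C$ of the balls $B(p,r_k)$, $p\in P$. Summing over $p$ proves \eqref{eq:upper}.

\smallskip
\emph{Step 4: A lower bound.} Fix $i\in I$ and $y\in Y$. Call $\tau$ \emph{visible} if $P_\tau$ meets $B(y,2hr_i)$. Since $h\ge h_i$, every $\sim_i$-class in $H_i^+$ has a representative $g\in B(y,hr_i)$. This point is clean, so $d(g,p)<r_k/8$ for some $p\in P$, and the type $\tau$ of $p$ is visible. By \eqref{eq:transport}, the point $p'p^{-1}g$ lies in the same class as $g$. It also lies in $B(x_\tau,r_k/4)$, and therefore at distance less than $r_i/8$ from a point of $A_{\tau,i}$.

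By the definition of the covering number, $N_i^+\le\sum_{\tau\text{ visible}}\#A_{\tau,i}$. Note that each type is counted only once, however often it appears near $y$. Taking square roots,
\[
\sqrt{N_i^+}\le\sum_{\tau\text{ visible}}\sqrt{w_\tau}\;r_i^{-q/2}.
\]
The set of $y\in Y$ for which a given $\tau$ is visible has measure at most $CR^q\min\{1,f_\tau h^qr_i^q\}$. Averaging over $Y$, which has measure at least $cR^q$, gives
\[
\sqrt{N_i^+}\le C\sum_\tau\sqrt{w_\tau}\;r_i^{-q/2}\min\{1,f_\tau h^qr_i^q\}.
\]
For every $t\ge0$ we have $\sum_{i\in\ZZ}r_i^{-q/2}\min\{1,tr_i^q\}\le C\sqrt t$, by summing two geometric series. We sum over $i\in I$ and apply the Cauchy--Schwarz inequality and \eqref{eq:upper}:
\[
\sum_{i\in I}\sqrt{N_i^+}\le Ch^{q/2}\sum_\tau\sqrt{f_\tau w_\tau}\le Ch^{q/2}\sqrt{N_k^-\beta}.
\]
This is the asserted inequality.
\end{proof}

\subsection{Telescoping and the proof in the polynomial case}

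\begin{proof}[Proof of Theorem~\ref{thm:cover2}]
Let $\mathcal N$ be the set of powers of two $n\ge n_0$ with $h_{2n}\le n^{2/q}$. Here $n_0$ is large in terms of $(G,d)$ and $k_0$, and does not depend on $J$. Fix $n\in\mathcal N$ with $2n\le J$, and put
\[
h:=\max\{h_{2n},n^{1/(2q)}\},\qquad\ell:=\lfloor\log_4h\rfloor .
\]
Then $c\log n\le\ell\le C\log n$, and Lemma~\ref{lem:key} applies to every $k\in(n,2n]$. By \eqref{eq:N}, $0\le\log N_j^\pm\le C\ell$ for $j\le2n$. Define
\[
u_k^\pm:=\frac1\ell\sum_{t=\ell}^{2\ell-1}\log N_{k-t}^\pm-\log N_k^\mp .
\]
By the inequality of arithmetic and geometric means, the squared sum in Lemma~\ref{lem:key} is at least $\ell^2\exp(u_k^\pm)\ge\ell^2(1+u_k^\pm)$. Since $u_k^\pm\le C\ell$ and $n_0$ is large, we also have $2^{q\ell}\ge\ell^2(1+u_k^\pm)$. With $b_j:=b_j^++b_j^-$, adding the inequalities for both signs yields
\begin{equation}\label{eq:window}
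\sum_{k-2\ell<j\le k}b_j\ge ch^{-q}\ell^2\,(2+u_k^++u_k^-).
\end{equation}

The terms $u_k^\pm$ telescope. Indeed, with $v_j:=\log(N_j^+N_j^-)\in[0,C\ell]$,
\[
\sum_{n<k\le2n}(u_k^++u_k^-)=\frac1\ell\sum_{t=\ell}^{2\ell-1}\ \sum_{n<k\le2n}(v_{k-t}-v_k)\ge-C\ell^2\ge-n .
\]
Now sum \eqref{eq:window} over $k\in(n,2n]$. Only indices $j\in(n/2,2n]$ appear on the left, each at most $2\ell$ times. Hence
\[
\sum_{n/2<j\le2n}b_j\ge c\,n\ell h^{-q}\ge c\,n\log n\cdot\min\{h_{2n}^{-q},n^{-1/2}\}.
\]
Every $j$ lies in at most two of the intervals $(n/2,2n]$. We sum over $n$, use \eqref{eq:mass2}, and let $J\to\infty$:
\[
\sum_{n\in\mathcal N}n\log n\cdot\min\{h_{2n}^{-q},n^{-1/2}\}<\infty .
\]
The terms tend to zero, so the minimum equals $h_{2n}^{-q}$ for all large $n\in\mathcal N$. Large powers of two outside $\mathcal N$ satisfy $h_{2n}^{-q}<n^{-2}$. Thus $\sum_nn\log n\cdot h_{2n}^{-q}$ converges, where $n$ now runs over all large powers of two. Finally, monotonicity gives $\sum_{2n\le k<4n}h_k^{-q}\log k\le2n\log(4n)\,h_{2n}^{-q}$.
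\end{proof}

\section{Unique ergodicity}\label{sec:UE}

\subsection{Unique ergodicity from the integral test}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The hull is minimal by Lemma~\ref{lem:close}(b), and $G$ is amenable by Lemma~\ref{lem:balls}. Suppose that there are two distinct ergodic measures. Take $\eps$ from Theorem~\ref{thm:cover2} and a local function $f$ from Lemma~\ref{lem:measures}(a). By Lemma~\ref{lem:measures}(b), $\varphi:=\varphi_f$ satisfies the second hypothesis of Theorem~\ref{thm:cover2}.

Choose $k_0$ so that $f(\Pi)$ depends only on the restriction of $\delta_\Pi$ to $B_{r_{k_0}}$. If $k\ge k_0$ and $\Lambda^g,\Lambda^{g'}$ agree on $B_{2r_k}$, then $g\sim_kg'$. So the first hypothesis holds for the non-decreasing sequence $h_k:=\varrho(2r_k)/r_k$. We conclude that $\sum_kh_k^{-q}\log k<\infty$. For $r\in[2r_k,4r_k]$ we have $r/\varrho(r)\le2/h_k$ and $\log\log r\le\log(k+2)$. Hence the integral in \eqref{eq:test} is finite, a contradiction.
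\end{proof}

\subsection{Unique ergodicity from divergent repetitivity}
The constant $C_0$ may depend on $\delta$, which in turn depends on the test function. We therefore choose the test function in two stages.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Every compact set has a left translate inside some $F_k$, so the hull is minimal by Lemma~\ref{lem:close}(b). Suppose that $\mu\neq\nu$ are ergodic. Choose a continuous $f:\Hull\to[0,1]$ with $\mu(f)<1/20$ and $\nu(f)>19/20$. Take $\delta$ and $K$ from Lemma~\ref{lem:close}(a) with $\eta=1/20$, and take $F_k$, $E_k$ and $C_0$ for this $\delta$.

By Lemma~\ref{lem:measures}(b), $\varphi_f$ has mean greater than $19/20$ on some translate of $F_k$. For large $k$, the points $b\in F_k$ with $bK\not\subseteq F_k$ make up at most $1/20$ of the measure of $F_k$. By (D1), every left translate of $E_k$ then contains a set $g'F_k$ with $\av{\varphi_f}{g'F_k}\ge17/20$.

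The element of least norm in the closed convex hull of the translates of $f$ in $L^2(\mu)$ is invariant, so it is the constant $\mu(f)$. Hence some finite convex combination $f_1(\Pi)=\sum_sc_sf(s^{-1}.\Pi)$ satisfies $\|f_1-\mu(f)\|_{L^1(\mu)}<1/(32C_0)$. We have $\varphi_{f_1}(g)=\sum_sc_s\varphi_f(gs)$. By the van Hove property, for large $k$ the means of $\varphi_f$ and $\varphi_{f_1}$ on any left translate of $F_k$ differ by at most $1/20$.

Put $f_2:=\max\{f_1-1/20,0\}$. Then $\mu(f_2)<1/(32C_0)$, and for large $k$ every left translate of $E_k$ contains a set $g'F_k$ with $\av{\varphi_{f_2}}{g'F_k}\ge3/4$. In view of Lemma~\ref{lem:measures}(b), Theorem~\ref{thm:cover1} applies to $\varphi_{f_2}$ after discarding finitely many $k$. Its conclusion contradicts (D3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:div}]
It suffices to consider small $\delta>0$.

(a) Choose large indices $m_1<m_2<\dots$ along which the ratio is bounded away from zero. Put $n_k:=\mathcal R(\delta,m_k)$, $F_k:=\mathring T_{m_k}^{-1}$ and $E_k:=\mathring T_{n_k}^{-1}$. Then (D1) and (D3) hold, and they persist along every subsequence. As $G$ is not compact, $m_G(F_j)\to\infty$. For fixed $k$ and all large $j$,
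\[
m_G(F_jE_k^{-1})\le m_G(T_{n_k}^{-1}T_{m_j})\le m_G(T_{m_j})+m_G(\partial_{T_{n_k}}T_{m_j})\le2m_G(F_j).
\]
So (D2) holds along a sufficiently sparse subsequence.

(b) Take $(F_k)$ from Lemma~\ref{lem:balls}, with $L$ so large that $m_G(F_{k+1})\ge2m_G(F_k)$ for large $k$. Put $\varrho_k:=\varrho(\delta,L^k)$ and $E_k:=B_{\varrho_k}U$, where $U$ is a relatively compact open identity neighborhood. We discard finitely many $k$. Then (D1) is clear, and (D2) follows from $F_jE_k^{-1}\subseteq B_{L^j+2\varrho_k}$. The ratio $m_G(F_k)/m_G(E_k)$ is comparable to $(L^k/\varrho_k)^q$. The integral over $[L^k,L^{k+1}]$ is at most $L^q\log L\cdot(L^k/\varrho_k)^q$, which gives (D3).
\end{proof}

\section{Symbolic systems with several invariant measures}\label{sec:symbolic}

\subsection{Periodic approximation}
Let $G$ be unimodular. A weighted Delone set is \emph{periodic} if it is invariant under a uniform lattice. Its \emph{density} is the total weight in a fundamental domain divided by the covolume. Periodic sets $\Lambda_n$ with the same Delone parameters as $\Lambda$ are said to \emph{approximate} $\Lambda$ if there are radii $R_n\to\infty$ such that every translate of $\Lambda_n$ agrees on $B_{R_n}$ with a translate of $\Lambda$.

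\begin{lemma}\label{lem:periodic}
Suppose that $(\Lambda_n^0)$ and $(\Lambda_n^1)$ both approximate $\Lambda$, and that the densities of $\Lambda_n^0$ and $\Lambda^1_n$ differ by at least a fixed positive constant. Then $\Hull$ is not uniquely ergodic.
\end{lemma}

\begin{proof}
The compact orbit of $\Lambda_n^a$ carries an invariant measure $\mu_n^a$. Fix $\psi\in C_c(G)$ with integral $1$. By unfolding, $\int\delta_\Pi(\psi)\,d\mu_n^a(\Pi)$ is the density of $\Lambda_n^a$. So weak-$*$ limits of $\mu_n^0$ and $\mu_n^1$ along a common subsequence are distinct invariant measures. They are supported on $\Hull$, because every limit of translates of the $\Lambda_n^a$ as $n\to\infty$ is a limit of translates of $\Lambda$.
\end{proof}

\subsection{Substitutions over a self-similar lattice}
Let $\Gamma$, $D$ and $\lambda$ be as in the introduction. The automorphism $D$ multiplies Haar measure by $M:=[\Gamma:D(\Gamma)]$. Hence $m_G(B_{\lambda r})=Mm_G(B_r)$, so $d$ has strict polynomial growth of degree $q$, where $\lambda^q=M$. Choose $\kappa\ge1$ with $\Gamma B_\kappa=G$ and $s>0$ such that $\Gamma$ is $s$-separated. Put $S:=\Gamma\cap B_{6\kappa}$. Replacing $D$ by a power, we may take $\lambda$ as large as we wish without changing $\kappa$, $s$ or $S$. In particular we assume $\lambda\ge5\kappa$.

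From each coset $D(\Gamma)\gamma$ in $\Gamma$ choose an element closest to $e$. The resulting set $F$ has $M$ elements, and $\Gamma\cap B_{\lambda s/2}\subseteq F\subseteq B_{\kappa\lambda}$. Define the \emph{parent map} $\pi:\Gamma\to\Gamma$ by $\pi(D(\gamma)f):=\gamma$ for $f\in F$. Then $\pi^j(D^j(\gamma)x)=\gamma\pi^j(x)$, and summing a geometric series gives
\begin{equation}\label{eq:parent}
d(x,D^j\pi^jx)<2\kappa\lambda^j\qquad(x\in\Gamma).
\end{equation}
Since $2+4\kappa\le6\kappa$, it follows that
\begin{equation}\label{eq:S}
\pi^j\big(\Gamma\cap B(g,\lambda^j)\big)\subseteq\pi^j(x)S\qquad\text{for every }x\in\Gamma\cap B(g,\lambda^j).
\end{equation}
The \emph{core} $F^\circ:=\{f\in F:fS^{-1}S\subseteq F\}$ contains $\Gamma\cap B_{\lambda s/2-12\kappa}$. For $\lambda$ large we can therefore fix inside $F^\circ$ eight points, called \emph{slots}, and $2^{\#S}$ left translates of $S$, called \emph{fields}, which are all disjoint and do not exhaust $F$.

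Let $(t_k)_{k\ge0}$ be a non-decreasing sequence of positive integers. For $j\ge0$, the alphabet $\Aa_j$ of level $j$ consists of two \emph{plain letters} $a\in\{0,1\}$ and of the triples
\[
(a,k,u)\quad\text{with}\quad a\in\{0,1\},\quad 0\le k<j\le k+t_k,\quad1\le u\le\lceil t_k/2^{j-k-1}\rceil .
\]
In both cases $a$ is the \emph{color} of the letter. A triple in $\Aa_j$ with $k=j-1$ is called a \emph{leaf}. We have $\Aa_0=\{0,1\}$ and
\[
\#\Aa_j\le2\Big(1+\sum_{i=0}^{t_j-1}\big(t_j2^{-i}+1\big)\Big)\le8t_j .
\]
Split $\Aa_j$ into $t_j$ batches of at most eight letters each. For $\alpha\in\Aa_{j+1}$ of color $a$ we define a pattern $\sigma_j(\alpha)\in\Aa_j^F$. It equals the plain letter $a$ everywhere, with the following exceptions.
\begin{enumerate}
\item[(R1)] If $\alpha$ is plain and $j=k+t_k$ for some $k$, which is then unique, one slot holds $(a,k,1)$.
\item[(R2)] If $\alpha=(a,k,u)$ with $k<j$, then those of $(a,k,2u-1)$ and $(a,k,2u)$ which belong to $\Aa_j$ occupy one slot each.
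\item[(R3)] If $\alpha=(a,j,u)$ is a leaf, then the letters of the $u$-th batch of $\Aa_j$ occupy one slot each, and the fields carry all the patterns in $\{0,1\}^S$.
\end{enumerate}
Note that $\lceil t_k/2^{t_k-1}\rceil=1$. Thus (R1) and (R2) make each plain letter $a$ of level $k+t_k+1$ the root of a tree, which ends at level $k+1$ in exactly one copy of each of the $t_k$ leaves $(a,k,u)$. By (R3), these leaves together produce all letters of $\Aa_k$.

Extend $\sigma_j$ to a map $\Aa_{j+1}^\Gamma\to\Aa_j^\Gamma$ by $(\sigma_j\omega)(D(\gamma)f):=\sigma_j(\omega(\gamma))(f)$. By compactness there are $\omega_j\in\Aa_j^\Gamma$ with $\omega_j=\sigma_j\omega_{j+1}$ for all $j\ge0$. An \emph{$S$-pattern} of $\omega_j$ is a map $S\to\Aa_j$ of the form $x\mapsto\omega_j(\gamma x)$, and we say that it \emph{appears on} $\gamma S$.

\begin{lemma}\label{lem:recur}
Let $n=j+t_{j+1}+3$ and $\eta\in\Gamma$. Every $S$-pattern of $\omega_j$, and every pattern in $\{0,1\}^S$, appears in $\omega_j$ on some set $\gamma'S\subseteq\pi^{-(n-j)}(\eta)$.
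\end{lemma}

\begin{proof}
If $\gamma S$ meets a set $D(\gamma_1)F^\circ$, then $\gamma S\subseteq D(\gamma_1)F$. Otherwise $\omega_j$ takes only plain values on $\gamma S$. In view of (R3), each pattern in the statement therefore appears inside $\sigma_j(\alpha)$ for some $\alpha\in\Aa_{j+1}$.

Put $k=j+1$. The image of the letter $\omega_n(\eta)$ contains a plain letter of level $n-1=k+t_k+1$. The descendants of that letter at level $k$ include all of $\Aa_k$, and in particular $\alpha$.
\end{proof}

For $a\in\{0,1\}$, let $\omega^{a,n}\in\{0,1\}^\Gamma$ be the image under $\sigma_0\cdots\sigma_{n-1}$ of the constant configuration $a\in\Aa_n^\Gamma$. It is invariant under $D^n(\Gamma)$, with fundamental domain $\pi^{-n}(e)$.

\begin{lemma}\label{lem:color}
The proportion of $x\in\pi^{-n}(e)$ with $\omega^{a,n}(x)\neq a$ is at most $\sum_{k}t_kM^{-t_k}$.
\end{lemma}

\begin{proof}
Only (R3) changes colors, so such an $x$ has a leaf among its ancestors. Let the highest of these leaves be at level $k+1$. Above it only (R1) and (R2) were applied. Hence it is one of the $t_k$ ends of a tree rooted at a plain letter of level $k+t_k+1\le n$. Each site of that level has $M^{t_k}$ descendants at level $k+1$. So these ends occupy a proportion at most $t_kM^{-t_k}$ of the sites of level $k+1$, and their descendants occupy the same proportion of the sites of level $0$. Now sum over $k$.
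\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $h(r):=\varrho(r)/r$. Convergence of the integral implies $h(r)\to\infty$ and $\sum_{k\geq 1}h(\lambda^k)^{-q}\log k<\infty$. For an integer $t_*\ge1$ define
\[
t_k:=\max\{t_*,\lfloor\log_\lambda h(\lambda^{k-3})\rfloor-6\}\quad(k\ge3),\qquad t_0=t_1=t_2:=t_* .
\]
The series $\sum_kt_kM^{-t_k}$ converges. Indeed, the terms with $t_k\le3\log_Mk$ are $O(h(\lambda^{k-3})^{-q}\log k)$, and the other terms are $O(M^{-t_k/2})=O(k^{-3/2})$. The function $t\mapsto tM^{-t}$ is non-increasing on the positive integers and tends to zero. By dominated convergence we can fix $t_*$ so that
\begin{equation}\label{eq:small}
\sum_kt_kM^{-t_k}\le1/4 .
\end{equation}

As $D^{-1}$ contracts distances, there is $g_0\in G$ with $0<d(e,g_0)<\min\{1,s/3\}$. For $\omega\in\{0,1\}^\Gamma$ consider the Delone set
\[
\Lambda(\omega):=\Gamma\cup\{\gamma g_0:\omega(\gamma)=1\}.
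\]
This assignment is $\Gamma$-equivariant, and $\Lambda(\omega)\cap B(g,r)$ is determined by the restriction of $\omega$ to $\Gamma\cap B(g,r+1)$. We show that $\Lambda:=\Lambda(\omega_0)$ has the required properties.

\smallskip
\emph{Repetitivity.} Let $g,y\in G$ and $r\ge1$. Choose $j\ge2$ with $\lambda^{j-2}\le r<\lambda^{j-1}$, so that $r+1\le\lambda^j$, and put $n:=j+t_{j+1}+3$. Pick $x\in\Gamma\cap B(g,\lambda^j)$ and $\eta\in\Gamma$ with $d(y,D^n\eta)<\kappa\lambda^n$. Let $\gamma:=\pi^jx$. By Lemma~\ref{lem:recur}, the pattern of $\omega_j$ on $\gamma S$ reappears on some $\gamma'S\subseteq\pi^{-(n-j)}(\eta)$.

Put $\xi:=D^j(\gamma'\gamma^{-1})$. By \eqref{eq:S}, $\omega_0(\xi x')=\omega_0(x')$ for all $x'\in\Gamma\cap B(g,\lambda^j)$. Hence $\Lambda^{\xi g}$ and $\Lambda^g$ agree on $B_r$. Moreover $\pi^n(\xi x)=\eta$, so \eqref{eq:parent} gives $d(\xi g,y)<\lambda^j+3\kappa\lambda^n$. Therefore
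\[
B(\xi g,r)\subseteq B(y,5\kappa\lambda^n)\subseteq B(y,\lambda^{n+1})\subseteq B(y,\lambda^{t_{j+1}+6}r).
\]
For large $r$ we have $t_{j+1}>t_*$, and then $\lambda^{t_{j+1}+6}\le h(\lambda^{j-2})\le h(r)$. Thus $\Lambda$ has a repetitivity function which equals $\varrho(r)$ for large $r$.

\smallskip
\emph{Invariant measures.} By Lemma~\ref{lem:recur}, both constant plain $S$-patterns appear in $\omega_n$. The argument just given, based on \eqref{eq:S}, shows that every translate of $\Lambda(\omega^{a,n})$ agrees on $B_{\lambda^n-1}$ with a translate of $\Lambda$. By Lemma~\ref{lem:color} and \eqref{eq:small}, the color $1$ has frequency at most $1/4$ in $\omega^{0,n}$ and at least $3/4$ in $\omega^{1,n}$. Lemma~\ref{lem:periodic} completes the proof.
\end{proof}

\subsection{A linearly repetitive coloring of the lamplighter group}
The lamplighter group $L$ consists of the pairs $(f,n)$, where $f:\ZZ\to\FF_2$ has finite support and $n\in\ZZ$ is the \emph{cursor}. The product is $(f,n)(f',n')=(f+f'(\cdot-n),n+n')$. This group is metabelian and hence amenable. We use the word metric of the generators $(0,\pm1)$ and $(1_{\{0\}},0)$. Right multiplication by a generator moves the cursor by one step or changes $f$ at the cursor. A coloring $\omega:L\to\{0,1\}$ is identified with the weighted Delone set $(L,1+\omega)$.

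\begin{proof}[Proof of Theorem~\ref{thm:lamp}]
Let $k\ge1$. Summing $f$ over residue classes modulo $4^k$ and reducing $n$ defines a surjective homomorphism $p_k:L\to L_k:=\FF_2\wr(\ZZ/4^k\ZZ)$. The group $L_k$ has diameter at most $3\cdot4^k$: walk once around the cycle while setting the values of $f$, and then move the cursor to its place.

The \emph{$k$-block} with index $i$ is the interval $[i4^k,(i+1)4^k)$. For $i\in\ZZ/4\ZZ$, let $\beta_{k,i}(f)\in\FF_2^{4^k}$ be the sum of the restrictions of $f$ to all $k$-blocks with index congruent to $i$. These four vectors together form the first component of $p_{k+1}(f,n)$, and their sum is the first component of $p_k(f,n)$.

We say that $(f,n)$ has \emph{$k$-mark} $a\in\{0,1\}$ if $\beta_{k,i+2}(f)=(a,\dots,a)$, where $i=\lfloor n/4^k\rfloor$. This property depends only on $p_{k+1}(f,n)$, and the proportion of elements of $L_{k+1}$ with a $k$-mark is $2^{1-4^k}$. Let $\omega_k(g)$ be the $l$-mark of $g$ for the least $l\ge k$ for which there is one, and $0$ if there is none. We claim that $\omega:=\omega_1$ is as required.

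Let $g=(f,n)$ and $1\le r\le4^k/2$. The integers in $(n-r,n+r)$ lie in two consecutive $k$-blocks, with indices $i$ and $i+1$. Every element of $B(g,r)$ has its cursor in these blocks, and its first component differs from $f$ only there. We make two observations.

\smallskip
(i) \emph{On $B(g,r)$, the function $\omega_k$ depends only on the $k$-block of the cursor.} Indeed, for $l\ge k$ the two $k$-blocks lie in the union of two $l$-blocks with indices $i'$ and $i'+1$. The vectors $\beta_{l,i'+2}$ and $\beta_{l,i'+3}$ are constant on the ball. So the existence and the value of the $l$-mark depend only on the $l$-block of the cursor.

\smallskip
(ii) \emph{Let $a,a'\in\{0,1\}$. Within distance $3\cdot4^{k+1}$ of any $y\in L$ there is $g'$ with $p_k(g')=p_k(g)$ such that, for $b\in B_r$, the element $g'b$ has $k$-mark $a$ or $a'$ according as the cursor of $gb$ lies in block $i$ or $i+1$.} To see this, choose $\tilde f$ such that $\beta_{k,i+2}(\tilde f)$ and $\beta_{k,i+3}(\tilde f)$ are constant with values $a$ and $a'$. Adjust $\beta_{k,i}(\tilde f)$ so that the sum of the four vectors is the same as for $f$. Then every $g'$ with $p_{k+1}(g')=p_{k+1}(\tilde f,n)$ has the stated properties, and the diameter bound provides one near $y$.

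\smallskip
If $p_k(g')=p_k(g)$, then $g'b$ and $gb$ have the same $l$-marks for all $l<k$. Apply (ii) to the values $a,a'$ of $\omega_k$ provided by (i). We obtain $\omega(g'b)=\omega(gb)$ for all $b\in B_r$. Given $r\ge1$, the least admissible $k$ satisfies $4^k\le8r$. Hence $\varrho(r)=97r$ is a repetitivity function for $\omega$.

Finally, let $\omega^{a,k}(g)$ be the $l$-mark of $g$ for the least $l<k$ for which there is one, and $a$ if there is none. This coloring factors through $p_k$, so it is periodic. By (ii) with $a'=a$, each of its patterns of radius $4^k/2$ occurs in $\omega$. It differs from $a$ on a proportion at most $\sum_{l\ge1}2^{1-4^l}<1/4$ of $L_k$. Lemma~\ref{lem:periodic} shows that the hull of $\omega$ is not uniquely ergodic.
\end{proof}

\section{An application}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Choose a compact symmetric identity neighborhood $V$ such that, for every $\Pi\in\Hull$, the sets $xV$ with $x$ a point of $\Pi$ are disjoint. Let $\psi\ge0$ be continuous, supported in $V$ and of integral $1$, and put $f(\Pi):=\delta_\Pi(\psi)$. Let $\mu$ be the unique invariant measure. Every weak-$*$ limit of orbit averages over the sets $T_m^{-1}$, with arbitrary base points, is invariant and so equals $\mu$. Therefore
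\[
\frac1{m_G(T_m)}\int_{T_m^{-1}}f(g^{-1}.\Pi)\,dm_G(g)\longrightarrow\mu(f)\qquad\text{uniformly in }\Pi\in\Hull .
\]
A point $x$ of $\Pi$ contributes the same amount to the integral and to $\delta_\Pi(T_m^{-1})$, unless $xV$ meets both $T_m^{-1}$ and its complement. In that case $(xV)^{-1}\subseteq\partial_{V^2}T_m$. So the two quantities differ by at most $\sigma\, m_G(\partial_{V^2}T_m)/m_G(V)=o(m_G(T_m))$.
\end{proof}

\end{document}
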